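\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\kL}{\mathcal L}
\newcommand{\kK}{\mathcal K}
\newcommand{\kC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Unforced travelling waves in the atmosphere]{Wave trains, solitary waves, and undular bores in an unforced model for atmospheric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Constantin--Johnson model of the morning glory possesses wave trains, solitary waves, and undular bores in the absence of any thermal forcing. The state of rest has an oscillatory instability, whose threshold we determine in the limit of small viscosity. Whenever rest is unstable and horizontally uniform flows decay, periodic travelling waves exist for all but finitely many of the unstable wave numbers. For small viscosity there are also waves that are calm at one end, for a continuum of speeds. These two results are global and rely on a maximum principle, equivariant degree, and the Conley index. Solitary waves and undular bores, with explicit asymptotics, are obtained by a centre manifold reduction.
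\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the equations
\begin{subequations}\label{PB}
\begin{equation}
\left.
\begin{aligned}
u_t+uu_x+vu_y&=\mu\Delta u+\alpha u+\beta v+K,\\
u_x+v_y&=0
\end{aligned}
\right\}\quad\text{in }\0\coloneqq\R\times(0,1),
\end{equation}
with constants $\mu>0$ and $\alpha,\beta\in\R$, and with the boundary conditions
\begin{equation}
u=0\quad\text{on }\p\0,\qquad v=0\quad\text{on }\{y=0\}.
\end{equation}
\end{subequations}
Constantin and Johnson \cite{CJ22} derived these equations in order to describe the morning glory, a disturbance of the lower atmosphere which is observed as a solitary roll cloud, a train of rolls, or an undular bore \cite{Ch92}. The unknowns $u$ and $v$ are the horizontal and vertical velocity, and $K$ represents the heat sources.

The study of the Cauchy problem was begun by Matioc and Roberti \cite{MR23}, who constructed local classical and global weak solutions. Global strong solutions were obtained for small data in \cite{AG24} and for large data in \cite{LMW26}. A variant with a rigid lid is treated in \cite{HR24}. Much less is known about the question for which the model was designed, namely whether it produces the observed waves. Special bore-like and oscillatory solutions appear in \cite{CJ22}. The undular bores of \cite{CJ24} are found from an ordinary differential equation and require a jump of the heat source across the front. To our knowledge, no nontrivial travelling wave of \eqref{PB} is known for $K=0$. We show that all three kinds of waves exist in this case, so that the wave pattern need not be supplied by the forcing.

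From now on $K=0$. The reflection $(x,u,\beta)\mapsto(-x,-u,-\beta)$ reverses the sign of $\beta$, and we assume $\beta>0$. As in \cite{MR23}, we eliminate $v=-Tu_x$ by means of the operator $Tf(y)\coloneqq\int_0^yf(s)\rd s$. With
\[
a\coloneqq\alpha/\mu,\qquad b\coloneqq\beta/\mu,
\]
the function $u=\mu w(x-\mu ct,y)$ solves \eqref{PB} if and only if
\begin{equation}\label{TW}
\Delta w+cw_x+aw-bTw_x=Q(w)\coloneqq ww_x-w_yTw_x\quad\text{in }\0,\qquad w=0\quad\text{on }\p\0.
\end{equation}
A \emph{wave} is a solution of \eqref{TW} that is smooth on $\overline\0$ and bounded together with all its derivatives. It is \emph{nontrivial} if $w_x\not\equiv0$. The relevant range is $\alpha\le\mu\pi^2$, since otherwise the solution $e^{(\alpha-\mu\pi^2)t}\sin\pi y$ of \eqref{PB} grows without bound, as pointed out in \cite{HR24}.

\subsection{Main results}
We begin with the mechanism that generates the waves. Let
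\[
A_\theta\coloneqq\p_y^2-i\theta T,\qquad s(\theta)\coloneqq\max\{\re\Lambda:\Lambda\in\sigma(A_\theta)\},\qquad\theta\ge0,
\]
where $A_\theta$ acts in $L_2(0,1)$ with Dirichlet conditions. The normal modes of \eqref{PB} at $u=0$ are $e^{ikx+\mu(a-k^2+\Lambda)t}\varphi(y)$ with $A_{bk}\varphi=\Lambda\varphi$. We therefore call $k>0$ \emph{unstable} if $k^2-s(bk)<a$. Unstable wave numbers exist precisely when $\alpha$ exceeds
\[
\alpha_*\coloneqq\mu\inf_{k>0}\big(k^2-s(bk)\big).
\]
Two constants will play a role:
\begin{equation}\label{const}
b_0\coloneqq\frac{2\pi^3}{\sqrt{9\pi^2-80}}\approx20.87,\qquad
\delta\coloneqq b_0^3\,\frac{27\pi^4-496\pi^2+2304}{12\pi^{10}}\approx0.313.
\end{equation}

\begin{thm}[Onset of instability]\label{MT1}
One has $-\beta/\sqrt8\le\alpha_*\le\mu\pi^2$, and $\alpha_*<\mu\pi^2$ if $\beta>b_0\mu$. For fixed $\beta$,
\[
\alpha_*=-\frac{\beta}{\sqrt8}+O(\mu)\qquad\text{as }\mu\to0.
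\]
\end{thm}

Thus rest can be unstable even when $\alpha u$ is a damping term. (In particular, the bound $\|u(t)\|_\infty\le\|u_0\|_\infty$ stated for $\alpha\le0$ in the preprint \cite{AG24} needs a restriction on $\beta$: the term $\beta v$ need not vanish at an extremum of $u$.) The instability always gives rise to wave trains, however far the parameters are from the threshold.

\begin{thm}[Wave trains]\label{MT2}
Let $\alpha_*<\alpha<\mu\pi^2$. The unstable wave numbers form a nonempty open set. For each $k$ in this set, with at most finitely many exceptions, there are $c\in\R$ and a nontrivial wave that is $2\pi/k$-periodic in $x$.
\end{thm}

The proof uses global Hopf bifurcation in the parameters $(a,c)$. The necessary a priori bounds come from the observation that $u-\beta y$ satisfies a drift-diffusion equation in which $v$ enters only through the drift. The same observation yields waves that are not periodic.

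\begin{thm}[Waves with a calm end]\label{MT3}
Let $-\beta/\sqrt8<\alpha\le0$, and let $I_0$ be a compact subset of the nonempty open interval
\[
I\coloneqq\big\{r>0:\ 4r^6-\tfrac32r^2<\alpha/\beta\big\}.
\]
There is $\mu_0>0$ with the following property. If $\mu<\mu_0$, then for all but finitely many $r\in I_0$ there is a nontrivial wave of speed $\mu c=\frac{3\sqrt3}{4r}\sqrt{\beta\mu}$ such that:
\begin{itemize}
\item[(i)] $-\beta(1-y)\le u\le\beta y$;
\item[(ii)] $w(x,\cdot)\to0$ uniformly at one of the ends $x\to\pm\infty$;
\item[(iii)] at the other end, either $w(x,\cdot)\to0$ as well, or the vertical velocity does not tend to zero.
\end{itemize}
\end{thm}

Such a wave is either solitary or a front between calm air and persistent undulations. To construct it we regard $x$ as an evolution variable and compare two Conley indices in a Galerkin scheme. This way of applying the Conley index to elliptic problems in cylinders is due to Fiedler, Scheel, and Vishik \cite{FSV98}; see also Gardner \cite{Ga86}. The argument does not decide which end is calm, or which alternative in (iii) occurs. Near $(a,b)=(\pi^2,b_0)$ we obtain waves of precisely known shape.

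\begin{thm}[Solitary waves and undular bores]\label{MT4}\
\begin{itemize}
\item[(i)] Set $\hat a\coloneqq\pi^2-a$ and $\hat b\coloneqq b^2/b_0^2-1$. If $\eta>0$ is sufficiently small and
\[
0<\hat b^3/\eta\le\hat a\le\eta\,\hat b^2,
\]
then there is a wave which decays exponentially as $|x|\to\infty$ and satisfies
\[
c=\frac{4b}{\pi^2}+\e^2,\qquad
w=\frac{3\pi\e^2}{4}\Big(\sech^2\Big(\frac{\e x}{2\sqrt\delta}\Big)\sin\pi y+o(1)\Big),
\]
where $\e^2=5\delta(\hat a/\hat b)(1+o(1))$. The terms $o(1)$ tend to zero uniformly as $\eta\to0$.
\item[(ii)] Let $a=\pi^2$ and $d\in(0,2)$. If $b<b_0$ is sufficiently close to $b_0$ and $\e\coloneqq(1-b^2/b_0^2)/(d\sqrt\delta)$, then there is a wave with $c=4b/\pi^2+\e^2$ such that
\[
w\to0\quad\text{as }x\to\infty,\qquad w\to A_-\sin\pi y\quad\text{as }x\to-\infty,
\]
where $A_-=\frac\pi2\e^2(1+o(1))$ as $b\to b_0$. The function $2\int_0^1w\sin\pi y\rd y-A_-$ changes sign infinitely often as $x\to-\infty$.
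\end{itemize}
\end{thm}

The wave in (ii) advances into calm air and leaves behind damped oscillations about a breeze. For $\alpha\le\mu\pi^2$ such a bore can only exist if $a=\pi^2$, because otherwise rest is the only wave that is independent of $x$. The proof of Theorem~\ref{MT4} uses spatial dynamics in the sense of Kirchg\"assner \cite{Ki82} and leads to a perturbed Korteweg--de Vries equation. The corresponding model problems are classical, see \cite{Jo70,BS85} for the bores and \cite{Og94} for the selection of solitary waves. The stability of the waves is not addressed here.

Theorems~\ref{MT1}--\ref{MT4} are proved in Sections~\ref{S2}--\ref{S5}, respectively.

\section{The linearized problem}\label{S2}

\subsection{Preliminaries}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L_2(0,1)$, and set $e_j\coloneqq\sqrt2\sin j\pi y$. The operator $T$ is compact, and
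\begin{equation}\label{Tprop}
\|Tf\|_\infty\le\|f\|,\qquad(T+T^*)f=\langle f,1\rangle1.
\end{equation}
Hence $A_\theta$ has compact resolvent, $s$ is continuous, and
\begin{equation}\label{NR}
\re\Lambda\le\theta-\pi^2,\qquad|\im\Lambda|\le\theta\qquad\text{for }\Lambda\in\sigma(A_\theta).
\end{equation}

Given $\Lambda,R\in\mathbb C$, let $\varphi$ solve $\varphi''-RT\varphi=\Lambda\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=1$, and set $F(\Lambda,R)\coloneqq\varphi(1)$. The zeros of $F(\cdot,R)$ are the Dirichlet eigenvalues of $\p_y^2-RT$, and simple zeros are algebraically simple eigenvalues. Since $\psi\coloneqq T\varphi$ solves $\psi'''-\Lambda\psi'-R\psi=0$, we have
\begin{equation}\label{F}
F(\Lambda,R)=\frac1{2\pi i}\oint\frac{me^m}{\Pi(m)}\rd m,\qquad\Pi(m)\coloneqq m^3-\Lambda m-R,
\end{equation}
where the contour encloses the roots of $\Pi$.

\begin{lemma}\label{L:exp}
For small $R$, the eigenvalue of $\p_y^2-RT$ near $-\pi^2$ is
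\[
\Lambda(R)=-\pi^2-\frac4{\pi^2}R-\frac1{b_0^2}R^2-\frac{\delta}{b_0^3}R^3+O(R^4).
\]
\end{lemma}
\begin{proof}
Expanding $1/\Pi$ at infinity gives $F=\sum_nR^nF_n(\Lambda)$, where
\[
F_n=G_n^{(n)}/n!,\qquad G_n(\Lambda)\coloneqq\sum_{j\ge0}\frac{\Lambda^j}{(2j+n+1)!}.
\]
Here $G_0=\sinh\sqrt\Lambda/\sqrt\Lambda$, $\Lambda G_1=\cosh\sqrt\Lambda-1$, and $\Lambda G_{n+2}=G_n-1/(n+1)!$. At $\Lambda=-P$, with $P\coloneqq\pi^2$, these formulas give
\begin{align*}
F_0'&=\frac1{2P},&F_0''&=\frac3{4P^2},&F_0'''&=\frac{15-P}{8P^3},\\
F_1&=\frac2{P^2},&F_1'&=\frac{16-P}{4P^3},&F_1''&=\frac{96-9P}{8P^4},\\
F_2&=\frac1{8P^3},&F_2'&=\frac{P-9}{16P^4},&F_3&=\frac{13P-128}{16P^5}.
\end{align*}
The Taylor coefficients $\Lambda_j$ of $\Lambda(R)$ satisfy
\begin{gather*}
F_0'\Lambda_1+F_1=0,\qquad F_0'\Lambda_2+\tfrac12F_0''\Lambda_1^2+F_1'\Lambda_1+F_2=0,\\
F_0'\Lambda_3+(F_0''\Lambda_1+F_1')\Lambda_2+\tfrac16F_0'''\Lambda_1^3+\tfrac12F_1''\Lambda_1^2+F_2'\Lambda_1+F_3=0.
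\end{gather*}
Thus $\Lambda_1=-4/P$, $\Lambda_2=(80-9P)/(4P^3)$, and $\Lambda_3=-(27P^2-496P+2304)/(12P^5)$.
\end{proof}

We call $k>0$ \emph{neutral} if $A_{bk}$ has an eigenvalue with real part $k^2-a$.

\begin{lemma}\label{L:neu}
If $a<\pi^2$, there are only finitely many neutral wave numbers.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the set of $k>0$ for which $\Lambda+\overline{\Lambda'}=2(k^2-a)$ for some $\Lambda,\Lambda'\in\sigma(A_{bk})$. It contains the neutral wave numbers and, by \eqref{NR}, lies in a compact subset of $(0,\infty)$. Locally in $k$, \eqref{NR} confines such $\Lambda,\Lambda'$ to a bounded set. They are therefore among the eigenvalues $\Lambda^{(i)}$ of a finite matrix that depends analytically on $k$. So $\mathcal N$ is locally the zero set of the real analytic function $\prod_{i,j}\big(\Lambda^{(i)}+\overline{\Lambda^{(j)}}-2(k^2-a)\big)$. The accumulation points of $\mathcal N$ thus form an open and closed proper subset of $(0,\infty)$, which must be empty.
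\end{proof}

\subsection{The spectrum for large $\theta$}
In this subsection $\theta=2\varrho^3>0$ and $R=i\theta$.

\begin{lemma}\label{L:up}
Let $\Lambda\in\sigma(A_\theta)$. Then $\re\Lambda\le\frac32\varrho^2$. If $\re\Lambda\ge0$, then $\Lambda\notin\R$ and $|\Lambda|\le C\varrho^2$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
Write an eigenfunction as $\varphi=e^{\lambda y}f$ with $\lambda\coloneqq\sqrt3\varrho/2$, and extend $f$ by zero. On $(0,1)$ we have $\Lambda f=(\p_y+\lambda)^2f-i\theta\,(e^{-\lambda y}\mathbf 1_{y>0})*f$. By Plancherel's theorem,
\[
\Lambda\|f\|^2=\int_\R\Big((\lambda+i\omega)^2-\frac{i\theta}{\lambda+i\omega}\Big)|\hat f(\omega)|^2\rd\omega.
\]
At $\omega=-\varrho z$ the real part of the symbol is $\varrho^2\big(\frac34-z^2+2z/(\frac34+z^2)\big)$. This is at most $\frac32\varrho^2$, because
\[
(\tfrac34+z^2)^2-2z=(z-\tfrac12)^2(z^2+z+\tfrac94)\ge0.
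\]
If $\re\Lambda\ge0$, the same identity gives first $\|f'\|\le C\varrho\|f\|$ and then $|\Lambda|\le C\varrho^2$.

Suppose that $\Lambda$ is real, and let $\psi=T\varphi$. By \eqref{Tprop}, $0=\im\langle A_\theta\varphi,\varphi\rangle=-\frac\theta2|\psi(1)|^2$. Hence $\psi$ and $\psi'$ vanish at both endpoints. Testing the equation for $\psi$ with $e^{-my}$, where $\Pi(m)=0$, gives $\psi''(1)e^{-m}=\psi''(0)\ne0$. The three roots $m_j$ therefore have the same real part, which is zero since $\sum m_j=0$. It follows that $\Lambda=\frac12\sum m_j^2<0$.
\end{proof}

The next lemma locates one eigenvalue and shows that, for the modes that matter to us, the phase speed decreases with the wave number. The accumulation of eigenvalues where two roots of $\Pi$ have equal real part is the absolute spectrum phenomenon of \cite{SS00}.

\begin{lemma}\label{L:large}
There is $\theta_0>0$ such that the following holds for $\theta\ge\theta_0$.
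\begin{itemize}
\item[(i)] $A_\theta$ has an eigenvalue $\Lambda_*(\theta)=3\varrho^2e^{-i\pi/3}+O(1)$ which is continuous in $\theta$.
\item[(ii)] Each $\Lambda\in\sigma(A_\theta)$ with $\re\Lambda\ge0$ is simple, and the analytic branch through it satisfies $\frac{\rm d}{{\rm d}\theta}(\im\Lambda/\theta)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the roots of $\Pi$ as $m\pm i\tau$ and $-2m$, so that
\begin{equation}\label{mt}
\Lambda=3m^2-\tau^2,\qquad\theta=2im(m^2+\tau^2).
\end{equation}
If $9m^2+\tau^2\ne0$, the residue theorem gives $F=e^mG/(9m^2+\tau^2)$, where
\[
G\coloneqq(3m^2+\tau^2)\frac{\sin\tau}\tau+2m(\cos\tau-e^{-3m}).
\]

(i) For $|\tau-\pi|\le1$, the second equation in \eqref{mt} has a solution $m=\varrho e^{-i\pi/6}+O(1/\varrho)$ that is holomorphic in $\tau$. Then $G/(3m^2)\to\sin\tau/\tau$ uniformly as $\theta\to\infty$. By Rouch\'e's theorem, $G$ has exactly one zero in this disc, and this proves (i).

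(ii) Consider a sequence $\theta\to\infty$ and eigenvalues with $\re\Lambda\ge0$. It suffices to prove the claim along a subsequence. By Lemma~\ref{L:up} we may assume that $\Lambda/\varrho^2\to\ell$, with $\re\ell\ge0$. The roots of $\Pi$, divided by $\varrho$, converge to those of $z^3-\ell z-2i$. If one of the latter lay strictly to the right of the other two, its residue would dominate in \eqref{F}, and $F\ne0$. So the two rightmost roots have the same real part $\xi\ge0$. Moreover $\xi>0$, since three imaginary roots would give $\ell<0$.

We may thus label the roots so that $m/\varrho\to m_0=\xi-i\eta$ and $\tau/\varrho\to\tau_0\in\R$. The relation $m_0(m_0^2+\tau_0^2)=-i$ gives $\eta>0$ and $3\eta^2=\xi^2+\tau_0^2$. Consequently $\re\ell=2(\xi^2-\tau_0^2)$, and so $\xi\ge|\tau_0|$. Also $3m_0^2+\tau_0^2\ne0$, its imaginary part being $-6\xi\eta$.

For large $\theta$, the equation $G=0$ excludes $\tau=0$. Hence $(m,\tau)$ are local holomorphic coordinates for $(\Lambda,\theta)$, the Jacobian being $4i\tau(9m^2+\tau^2)$. Up to a nonvanishing factor, $F$ equals
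\[
H\coloneqq(1+i\kappa)e^{2i\tau}-(1-i\kappa)-2i\kappa e^{i\tau-3m},\qquad\kappa\coloneqq\frac{2m\tau}{3m^2+\tau^2}.
\]
The numbers $1\pm i\kappa=(m\pm i\tau)(3m\mp i\tau)/(3m^2+\tau^2)$ have nonzero limits, and $e^{i\tau-3m}$ is exponentially small. So $H=0$ implies that $e^{2i\tau}$ is bounded and
\[
\p_\tau H=2i(1-i\kappa)+O(1/\varrho),\qquad\p_mH=O(1/\varrho).
\]
Thus $\{H=0\}$ is locally a smooth curve on which ${\rm d}\tau/{\rm d}m=O(1/\varrho)$. Along it,
\[
\frac{{\rm d}\theta}{{\rm d}m}=2i(3m^2+\tau^2)(1+o(1))\ne0,\qquad\frac{{\rm d}\Lambda}{{\rm d}m}=6m(1+o(1)).
\]
This shows that $\p_\Lambda F\ne0$. It also shows that $\varrho^{-2}(\theta\,{\rm d}\Lambda/{\rm d}\theta-\Lambda)$ converges to the value at $m_0$ of the expression $\theta\,{\rm d}\Lambda/{\rm d}\theta-\Lambda$ computed from \eqref{mt} with $\tau=\tau_0$ held fixed.

For fixed $\tau=\tau_0$ and $m=\xi-i\eta$ near $m_0$, the variable $\theta$ in \eqref{mt} is real on the curve $3\eta^2=\xi^2+\tau_0^2$. On this curve
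\[
\theta=4\eta(\xi^2+\eta^2),\qquad\frac{\im\Lambda}\theta=-\frac{9\xi}{2(4\xi^2+\tau_0^2)}.
\]
Both functions have positive derivative with respect to $\xi$, because $4\xi^2>\tau_0^2$. This proves (ii).
\end{proof}

\subsection{The proof of Theorem~\ref{MT1}}
Put $k=2r^3\sqrt b$, so that $\theta=bk$ corresponds to $\varrho=r\sqrt b$. By Lemma~\ref{L:up},
\[
k^2-s(bk)\ge b\big(4r^6-\tfrac32r^2\big)\ge-b/\sqrt8,
\]
with equality in the last step for $r^4=1/8$. For this $r$, Lemma~\ref{L:large}~(i) gives $k^2-s(bk)\le-b/\sqrt8+O(1)$ as $b\to\infty$. Finally, Lemma~\ref{L:exp} yields
\[
k^2-s(bk)\le\pi^2+(1-b^2/b_0^2)k^2+O(k^4)\qquad\text{as }k\to0,
\]
which implies the remaining assertions.\qed

\section{Existence of wave trains}\label{S3}

\subsection{A priori estimates}
Let $X\coloneqq H_0^1(0,1)\times L_2(0,1)$. By \eqref{Tprop}, $\|Q(w)(x)\|\le2\|w_y(x)\|\|w_x(x)\|$ for each $x$. The trace inequality in $x$ then gives, on each rectangle $U=(x_0,x_1)\times(0,1)$,
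\begin{equation}\label{Qest}
\|Q(w)\|_{L_2(U)}\le C\|w\|_{H^1(U)}^{3/2}\|w\|_{H^2(U)}^{1/2}.
\end{equation}

Every distributional solution of \eqref{TW} with $(w,w_x)\in{\rm BC}(\R,X)$ is a wave. Indeed, $\Delta w\in L_\infty(\R,L_2(0,1))$, so $w$ lies in $H^2$ uniformly locally. Then $Tw_x$ is bounded, and $\|w_yTw_{xx}\|\le\|w_y\|\|w_{xx}\|$. Hence $Q(w)\in H^1$ and $w\in H^3$, uniformly locally. Higher regularity follows because $H^j$ is an algebra for $j\ge2$.

The basis of our estimates is that $q\coloneqq w-by$ satisfies
\begin{equation}\label{qeq}
-\Delta q+(w-c)q_x-(Tw_x)q_y=aw,\qquad-b\le q\le0\quad\text{on }\p\0.
\end{equation}
The drift $(w-c,-Tw_x)$ is divergence free.

\begin{lemma}\label{L:per}
Fix $b,k>0$ and $a_1\in(0,\pi^2)$. There is $C>0$ such that each nonzero $2\pi/k$-periodic wave with $a\le a_1$ satisfies $|a|+|c|+\|w\|_{H^2}\le C$, the norm being taken over one period.
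\end{lemma}
\begin{proof}
All integrals are over one period. The function $z\coloneqq(w-by)_+$ vanishes on $\p\0$. Testing \eqref{qeq} with it, we find
\[
\pi^2\|z\|_2^2\le\|\nabla z\|_2^2=a\int z(z+by)\le a_1\|z\|_2^2+C\|z\|_2.
\]
The same argument applies to $(-w-b(1-y))_+$. Hence $\|w\|_2\le C$.

Since $\int wQ(w)=0$, testing \eqref{TW} with $w$ gives $\|\nabla w\|_2^2\le(2a+b^2)\|w\|_2^2$. Thus $a\ge-b^2/2$ and $\|w\|_{H^1}\le C$. Next we test with $\Delta w$. The speed drops out, as $\int w_x\Delta w=0$, and \eqref{Qest} gives $\|w\|_{H^2}\le C+C\|w\|_{H^2}^{1/2}$. Finally, testing with $w_x$ yields
\[
|c|\,\|w_x\|_2^2=\Big|\int\big(bTw_x+Q(w)\big)w_x\Big|\le\Big(b+2\sup_x\|w_y(x)\|\Big)\|w_x\|_2^2.
\]
Here $w_x\not\equiv0$, because $w\neq0$ and $a<\pi^2$. So $|c|\le C$.
\end{proof}

\subsection{The proof of Theorem~\ref{MT2}}
We use the following form of the global Hopf bifurcation theorem, see \cite{GM93,IMV92,KW97}.

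\begin{thm}\label{T:Hopf}
Let $S^1$ act continuously by linear isometries on a real Hilbert space $E$, with fixed space $E_0$ and complex isotypic components $E_j$, $j\ge1$. Let $O\subset\R^2$ be an open half-plane, and let $\kK:O\times E\to E$ be ${\rm C}^1$, completely continuous, and equivariant, with $\kK(\lambda,0)=0$. Set $L(\lambda)\coloneqq{\rm id}-\p_w\kK(\lambda,0)$ and assume:
\begin{itemize}
\item[(a)] for each $\lambda\in O$, $L(\lambda)$ is invertible on $E_0$, and $0$ is the only fixed point of $\kK(\lambda,\cdot)$ in $E_0$;
\item[(b)] the set $\Sigma$ of those $\lambda$ for which $L(\lambda)$ is not invertible is finite.
\end{itemize}
For $\lambda\in\Sigma$, let $n_j(\lambda)$ be the winding number of $L|_{E_j}$ along a small circle around $\lambda$. If $\kC$ is a compact connected component of
\[
\{(\lambda,w):w=\kK(\lambda,w),\ w\ne0\}\cup(\Sigma\times\{0\}),
\]
then $\sum_{(\lambda,0)\in\kC}n_j(\lambda)=0$ for every $j\ge1$.
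\end{thm}

The set of unstable wave numbers is nonempty and open, and it is bounded away from zero by \eqref{NR}. By Lemma~\ref{L:neu}, only finitely many of its elements have a neutral integer multiple. Let $k$ be any other element.

Let $E$ be the space of $2\pi/k$-periodic $H^2$-functions that vanish on $\p\0$, with $S^1$ acting by translation in $x$. For $(a',c)\in O\coloneqq(-\infty,\pi^2)\times\R$ we set
\[
\kK(a',c,w)\coloneqq(-\Delta)^{-1}\big(a'w+cw_x-bTw_x-Q(w)\big).
\]
This map is smooth. It is completely continuous because $Q:H^{7/4}\to L_2$ is continuous. Condition (a) holds since $a'<\pi^2$. On the $j$th Fourier mode,
\[
L=-(j^2k^2-\p_y^2)^{-1}\big(A_{bjk}-j^2k^2+\zeta\big),\qquad\zeta\coloneqq a'+ijkc.
\]
So (b) follows from \eqref{NR}. Since this expression is holomorphic in $\zeta$, the number $n_j(a',c)$ is the algebraic multiplicity of $j^2k^2-\zeta$ as an eigenvalue of $A_{bjk}$. All the winding numbers are therefore nonnegative.

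For $a_k\coloneqq k^2-s(bk)<a$ there is $c_k$ with $n_1(a_k,c_k)>0$. By Theorem~\ref{T:Hopf}, the component $\kC$ through $(a_k,c_k,0)$ is not compact. By Lemma~\ref{L:per} and the complete continuity of $\kK$, its part in $\{a'\le a\}$ is compact. Being connected, $\kC$ contains a point $(a,c,w)$. As no multiple of $k$ is neutral, $(a,c)\notin\Sigma$. Hence $w\ne0$, and $w$ is a nontrivial wave.\qed

\section{Existence of waves with a calm end}\label{S4}

Throughout this section $a\le0$. We regard \eqref{TW} as an evolution equation in $x$ for $Z=(w,w_x)\in X$. Its linearization at zero is $Z'=\kL Z$, where
\begin{equation}\label{Lop}
\kL(w,z)\coloneqq(z,-w_{yy}-aw-cz+bTz).
\end{equation}
This is a bounded perturbation of the self-adjoint operator $(w,z)\mapsto(z,-w_{yy})$, with domain $(H^2\cap H_0^1)\times H_0^1$. Hence $\kL$ has compact resolvent, and $\|(ik-\kL)^{-1}\|\le C/|k|$ for large real $k$. Moreover, for $k\ge0$, $ik\in\sigma(\kL)$ if and only if $k^2-a-ick\in\sigma(A_{bk})$. We call $c$ \emph{regular} if $\kL$ has no imaginary eigenvalue. By Lemma~\ref{L:neu}, all but finitely many $c$ are regular.

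\subsection{A Galerkin scheme}
Let $P_n$ be the orthogonal projection onto $V_n\coloneqq{\rm span}\{e_1,\dots,e_n\}$, and let $P_\infty\coloneqq{\rm id}$. For $\vartheta\in[0,1]$ we consider
\begin{equation}\label{Gal}
\Delta w+cw_x+aw=\vartheta P_n\big(bTw_x+Q(w)\big),\qquad w=P_nw.
\end{equation}
For finite $n$ this defines a local flow on $V_n\times V_n\cong\R^{2n}$, which we equip with the norm of $X$. An \emph{entire solution} is a solution with $Z\in{\rm BC}(\R,X)$.

\begin{lemma}\label{L:max}
There is $r_1=r_1(a,b,c)$ such that each entire solution of \eqref{Gal} with $n=\infty$ and $\vartheta\in[0,1]$ satisfies
\[
-b(1-y)\le w\le by,\qquad\sup_x\|Z(x)\|_X<r_1.
\]
\end{lemma}
\begin{proof}
As in Section~\ref{S3}, $w$ is smooth with bounded derivatives. The function $q=w-by$ satisfies \eqref{qeq} with the drift $(\vartheta w-c,-\vartheta Tw_x)$. Suppose $\sup q>0$. After passing to a limit of translates, the supremum is attained, necessarily in $\0$. On $\{q>0\}$ we have $aw\le0$, so $q$ is a subsolution there. The strong maximum principle shows that $q$ is a positive constant, contradicting the boundary values. The inequality $q\ge-b$ is proved in the same way.

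Let $\chi=\chi(x)$ be a cut-off function of unit scale. We test the equation with $\chi^2w$ and use $|w|\le b$ together with $\int\chi^2wQ(w)=-\int\chi\chi'w^3$. This gives $\int\chi^2|\nabla w|^2\le C$. Let $M<\infty$ be the supremum of the $H^2$-norms of $w$ over the unit squares in $\0$. Local elliptic estimates and \eqref{Qest} give $M\le C(1+M^{1/2})$. The trace inequality completes the proof.
\end{proof}

\begin{lemma}\label{L:iso}\
\begin{itemize}
\item[(i)] Let $Z_j$ be entire solutions of \eqref{Gal}, bounded in ${\rm BC}(\R,X)$, with $n_j\to\infty$ (we allow $n_j=\infty$) and $\vartheta_j\to\vartheta$. Then a subsequence converges in ${\rm C}_{\rm loc}(\R,X)$ to an entire solution with $n=\infty$.
\item[(ii)] For large finite $n$, the closed ball of radius $r_1$ is an isolating neighbourhood for all $\vartheta\in[0,1]$.
\item[(iii)] Let $c$ be regular and $\vartheta=1$. There is $r_0\in(0,r_1)$ such that, for all large $n\le\infty$, the only entire solution with $\sup\|Z\|_X\le r_0$ is zero.
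\end{itemize}
\end{lemma}
\begin{proof}
(i) The functions $f_j\coloneqq\Delta w_j$ are bounded in $L_\infty(\R,L_2(0,1))$. With $S\coloneqq(-\p_y^2)^{1/2}$ we have
\[
w_j(x)=-\frac12\int_\R S^{-1}e^{-S|x-x'|}f_j(x')\rd x',\qquad\|S^{1/2}e^{-S|x|}\|\le C|x|^{-1/2}e^{-|x|}.
\]
Hence $Z_j(x)$ is bounded in ${\rm dom}\,S^{3/2}\times{\rm dom}\,S^{1/2}$, which embeds compactly in $X$. In addition, $Z_j$ is uniformly Lipschitz with values in $L_2\times H^{-1}$. The Arzel\`a--Ascoli theorem applies, and we can pass to the limit since $Q:X\to L_2$ is continuous.

(ii) Otherwise (i) produces an entire solution with $n=\infty$ and $\|Z(0)\|_X=r_1$, contradicting Lemma~\ref{L:max}.

(iii) Otherwise there are $n_j\to\infty$ and nonzero entire solutions with $\e_j\coloneqq\sup\|Z_j\|_X\to0$. After a translation, $\|Z_j(0)\|_X\ge\e_j/2$. As in (i), a subsequence of $Z_j/\e_j$ converges to a nonzero bounded solution of $Z'=\kL Z$. Taking the Fourier transform in $x$ shows that there is no such solution when $c$ is regular.
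\end{proof}

We now compute the Morse index of the state of rest.

\begin{prop}\label{P:ind}
Let $\alpha,\beta,I_0$ be as in Theorem~\ref{MT3}, and let $\mu$ be sufficiently small. Assume that $c=\frac{3\sqrt3}{4r}\sqrt b$, with $r\in I_0$, is regular. Then there is $N\ge1$ such that, for $\vartheta=1$ and large finite $n$, zero is a hyperbolic equilibrium of \eqref{Gal} with unstable dimension $n-2N$.
\end{prop}
\begin{proof}
Note that $b\to\infty$ as $\mu\to0$. We vary the coefficient $a$ and consider the set of crossings
\[
\Gamma\coloneqq\{(k,a'):\ k>0,\ a'\le a,\ k^2-a'-ick\in\sigma(A_{bk})\}.
\]
It is compact by \eqref{NR}, and $a'<a$ on $\Gamma$ since $c$ is regular.

\emph{The set $\Gamma$ is nonempty.} For $k=2\tilde r^3\sqrt b$, with $\tilde r$ near $I_0$, Lemma~\ref{L:large}~(i) gives
\[
-\frac{\im\Lambda_*(bk)}k=\frac{3\sqrt3}{4\tilde r}\sqrt b+O(b^{-1/2}),\qquad k^2-\re\Lambda_*(bk)=b\big(4\tilde r^6-\tfrac32\tilde r^2\big)+O(1).
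\]
By continuity, the first quantity equals $c$ for some $\tilde r=r+O(1/b)$. The second is then less than $a=b\alpha/\beta$ for large $b$, uniformly in $r\in I_0$.

\emph{All crossings have the same direction.} Let $(k,a')\in\Gamma$, $\theta\coloneqq bk$, and $\Lambda\coloneqq k^2-a'-ick$. Then $\re\Lambda\ge0$ and $|\im\Lambda|=c\theta/b\le C\theta b^{-1/2}$. The eigenvalues with $\re\Lambda\ge0$ of the operators $A_\theta$, $0\le\theta\le\theta_0$, form a compact set, which does not meet $\R$ by Lemma~\ref{L:up}. So $\theta>\theta_0$ if $b$ is large, and $\Lambda$ lies on a simple branch $\Lambda(\theta)$ as in Lemma~\ref{L:large}~(ii). Near $(ik,a')$, the eigenvalues $\nu$ of $\kL$ are the solutions of
\[
g\coloneqq a'+\nu^2+c\nu+\Lambda(-ib\nu)=0.
\]
Since $c=-b\im\Lambda/\theta$, at $\nu=ik$ we have
\[
\re\p_\nu g=c+b\im\Lambda'(\theta)=b\theta\frac{\rm d}{{\rm d}\theta}\Big(\frac{\im\Lambda}\theta\Big)>0.
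\]
Thus $\re({\rm d}\nu/{\rm d}a')<0$. In particular $\Gamma$ is discrete, and it consists of $N\ge1$ points.

\emph{The Galerkin system.} Its linearization is obtained by replacing $T$ with $P_nTP_n$, and \eqref{NR} remains valid. At $a'=-b^2$ there is consequently no imaginary eigenvalue, for any $\vartheta\in[0,1]$. For $\vartheta=0$ each equation $\nu^2+c\nu+a'-j^2\pi^2=0$ has one positive and one negative root. So the unstable dimension at $a'=-b^2$ is $n$.

Since $T$ is compact, $P_nTP_n\to T$ in norm. For large $n$, the Galerkin crossings with $a'\in[-b^2,a]$ therefore lie close to $\Gamma$. Near each point of $\Gamma$ the simple branches converge together with their derivatives, so there is exactly one Galerkin crossing, and it has the same direction. At each crossing a conjugate pair of simple eigenvalues leaves the right half-plane. As $\nu=0$ is never an eigenvalue, the claim follows.
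\end{proof}

\subsection{The proof of Theorem~\ref{MT3}}
We use three properties of the Conley index \cite{Co78}. It is invariant along a continuous family of flows with a common isolating neighbourhood. The index of a hyperbolic equilibrium of unstable dimension $j$ is the pointed sphere $\Sigma^j$. The index of a disjoint union of isolated invariant sets is the wedge of their indices.

Let $\mu$ and $c$ be as in Proposition~\ref{P:ind}, and let $n$ be large. Let $\mathcal S_n$ be the maximal invariant set of \eqref{Gal}, with $\vartheta=1$, in the ball of radius $r_1$. By Lemma~\ref{L:iso}~(ii) and continuation to $\vartheta=0$, its index is $\Sigma^n$. If $0$ were an isolated point of $\mathcal S_n$, then $\Sigma^{n-2N}$ would be a wedge summand of $\Sigma^n$. This is impossible, as the reduced homology of $\Sigma^n$ vanishes in degree $n-2N$.

So there are points of $\mathcal S_n\setminus\{0\}$ that converge to $0$. By Lemma~\ref{L:iso}~(iii), their orbits reach the sphere of radius $r_0$, forward or backward in $x$. The distance in $x$ to the first such point tends to infinity. Translating this point to $x=0$ and passing to a limit, we obtain an orbit $Z_n$ in $\mathcal S_n$ with
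\begin{equation}\label{half}
\|Z_n(0)\|_X=r_0,\qquad\|Z_n\|_X\le r_0\quad\text{on $(-\infty,0]$ or on $[0,\infty)$}.
\end{equation}
By Lemma~\ref{L:iso}~(i), a subsequence of $(Z_n)$ converges to a wave $Z$ that also satisfies \eqref{half}. Any limit of translates of $Z$ towards the corresponding end is an entire solution of norm at most $r_0$, and hence zero. So $Z(x)\to0$ in $X$ at that end. This proves (ii), and it shows that the wave is nontrivial.

Assertion (i) is contained in Lemma~\ref{L:max}. If $Tw_x\to0$ at the other end, then every limit of translates towards that end is independent of $x$. Such a limit vanishes because $a\le0$, and (iii) follows.\qed

\section{Existence of solitary waves and undular bores}\label{S5}

We now set $\gamma\coloneqq4/\pi^2$ and use the small parameters
\[
p=(p_0,p_1,p_2)\coloneqq\big(a-\pi^2,\ c-\gamma b,\ 1-b^2/b_0^2\big).
\]

\subsection{The spectrum at the critical parameters}
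By Lemma~\ref{L:exp}, the small eigenvalues $\nu$ of the operator $\kL$ in \eqref{Lop} are, with multiplicity, the small zeros of
\begin{equation}\label{g}
g(\nu)\coloneqq a+c\nu+\nu^2+\Lambda(b\nu)=p_0+p_1\nu+p_2\nu^2-\delta(b/b_0)^3\nu^3+O(\nu^4).
\end{equation}
For $p=0$, zero is thus a triple eigenvalue with the single eigenvector $(\sin\pi y,0)$. The rest of the imaginary axis is beyond the reach of this expansion and needs a separate argument.

\begin{lemma}\label{L:crit}
For $p=0$, the operator $\kL$ has no nonzero imaginary eigenvalue.
\end{lemma}
\begin{proof}
Suppose that $ik$ is an eigenvalue, where without loss $k>0$. With $\theta\coloneqq b_0k$ and $\zeta\coloneqq k^2-i\gamma\theta$, there is $\varphi\ne0$ in $H^2\cap H_0^1$ such that
\begin{equation}\label{ev}
(-\p_y^2-\pi^2+\zeta)\varphi+i\theta T\varphi=0.
\end{equation}
Let $\sigma\coloneqq\langle\varphi,1\rangle$. Testing with $\varphi$ and taking imaginary parts gives $|\sigma|^2=2\gamma\|\varphi\|^2$, by \eqref{Tprop}. Since $\langle e_1,1\rangle^2=2\gamma>1/2$, the function $\varphi$ is not orthogonal to $e_1$. We normalize $\varphi=e_1+\chi$ with $\chi\perp e_1$, and set $h\coloneqq\|\chi\|$. Then
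\[
2\gamma(1+h^2)=|\sigma|^2\le\big(\sqrt{2\gamma}+\sqrt{1-2\gamma}\,h\big)^2.
\]
It follows that $h\le2\sqrt{2\gamma(1-2\gamma)}/(4\gamma-1)<1.27$, and hence $|\sigma|<3/2$.

Testing \eqref{ev} with $e_1$ and using $\langle Te_1,e_1\rangle=\gamma$, we get $k^2+i\theta\langle\chi,T^*e_1\rangle=0$. As $\|T^*e_1\|^2=3/\pi^2$, this gives
\[
\theta\le b_0^2\sqrt{3/\pi^2-\gamma^2}\;h\le163\,h.
\]
In particular $h>0$. Next we test \eqref{ev} with
\[
f\coloneqq\sum_{j=3,5,\dots}\frac{\langle1,e_j\rangle}{(j^2-1)\pi^2+\bar\zeta}\,e_j.
\]
This function satisfies $\im\langle1,f\rangle=\gamma\theta\|f\|^2$ and
\[
\|f\|^2\le\frac8{\pi^6}\sum_{j=3,5,\dots}\frac1{j^2(j^2-1)^2}<\frac{8\cdot0.00182}{\pi^6}<\frac1{250^2}.
\]
Thus $\theta\|f\|\le2h/3$. By \eqref{Tprop}, the operator $J\coloneqq T-\frac12\langle\cdot,1\rangle1$ is skew-adjoint, and $Je_j=-\sqrt2\cos(j\pi y)/(j\pi)$ for odd $j$. Hence $Jf\perp e_1$ and $\|Jf\|\le\|f\|/(3\pi)$. Since $\langle1,e_j\rangle=0$ for even $j$, the test yields
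\[
\sigma-\sqrt{2\gamma}=\langle\chi,1\rangle=-\tfrac i2\theta\sigma\langle1,f\rangle+i\theta\langle\chi,Jf\rangle.
\]
We conclude that
\begin{align*}
2\gamma h^2=|\sigma|^2-2\gamma&\le2\re\big(\bar\sigma(\sigma-\sqrt{2\gamma})\big)\\
&\le\gamma|\sigma|^2\theta^2\|f\|^2+\frac{2|\sigma|\theta\|f\|h}{3\pi}\le\Big(\gamma+\frac2{3\pi}\Big)h^2.
\end{align*}
This says that $4/\pi^2\le2/(3\pi)$, which is false.
\end{proof}

\subsection{The reduced equation}
The centre manifold theorem in Hilbert spaces \cite[Chapter~2]{HI11} requires a smooth nonlinearity, finitely many imaginary eigenvalues of finite multiplicity separated from the rest of the spectrum, and the bound $\|(ik-\kL)^{-1}\|\le C/|k|$ for large $|k|$. These hypotheses follow from Lemma~\ref{L:crit} and the remarks after \eqref{Lop}, since $Q:X\to L_2$ is a bounded quadratic map. We obtain locally invariant three-dimensional manifolds, of class ${\rm C}^{10}$ jointly with $p$, which contain all small entire solutions. For $p=0$ the manifold is tangent to the generalized kernel of $\kL$.

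\begin{prop}\label{P:red}
Let $(\rho,d)$ range in a bounded set, let $\e>0$ be small, and put
\begin{equation}\label{scal}
p=\big(\e^3\rho/\sqrt\delta,\ \e^2,\ \sqrt\delta\,\e d\big).
\end{equation}
Each solution of
\begin{equation}\label{ODE}
B'''=B'-2BB'+\rho B+dB''+\mathcal R(B,B',B'';\rho,d,\e)
\end{equation}
for which $(B,B',B'')$ stays in a fixed bounded set yields a wave with
\[
2\int_0^1w\sin\pi y\rd y=\frac\pi2\e^2B\Big(\frac{\e x}{\sqrt\delta}\Big)\eqqcolon A(x),\qquad w=A(x)\sin\pi y+O(\e^3).
\]
The remainder $\mathcal R$ is ${\rm C}^4$ up to $\e=0$. It vanishes if $\e=0$, if $B=B'=B''=0$, and if $\rho=B'=B''=0$. For $\rho=0$, the constant solutions correspond to multiples of $\sin\pi y$.
\end{prop}
\begin{proof}
By \eqref{TW}, the quantities $A\coloneqq2\langle w,\sin\pi y\rangle$, $A'$, and $A''$ are smooth functions of $(Z,p)\in X\times\R^3$. For $p=0$, the generalized kernel of $\kL$ is a single Jordan block, and $A\neq0$ on its eigenvector. Hence $(A,A',A'')$ are coordinates on the centre manifold, and the reduced equation has the form $A'''=f(A,A',A'';p)$ with $f(0;p)=0$. Moreover,
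\[
w=A\sin\pi y+O\big(|A'|+|A''|+A^2+|p||A|\big)\quad\text{in }H^1(0,1).
\]
If $p_0=0$, all multiples of $\sin\pi y$ solve \eqref{TW}. So $f(A,0,0;p)=0$ in this case.

Let $f_0A+f_1A'+f_2A''$ be the linear part of $f$. The polynomial $\nu^3-f_2\nu^2-f_1\nu-f_0$ has the same small zeros as the function $g$ in \eqref{g}. It therefore equals $g$ times an analytic function whose value at $(\nu,p)=0$ is $-1/\delta$. Comparing coefficients and using \eqref{scal}, we obtain
\[
f_0=p_0/\delta+O(\e^4),\qquad f_1=p_1/\delta+O(\e^3),\qquad f_2=p_2/\delta+O(\e^2).
\]

To find the coefficient of $AA'$, we take $p=0$ and linearize at $A_0\sin\pi y$. This replaces the operator $bT$ by
\[
\varphi\mapsto bT\varphi+A_0(\varphi\sin\pi y-\pi\cos\pi y\,T\varphi).
\]
The additional term maps $\sin\pi y$ to $A_0(1-\cos\pi y)$. By first-order perturbation theory, the coefficient of $\nu$ in $g$ becomes
\[
-2A_0\int_0^1(1-\cos\pi y)\sin\pi y\rd y=-\frac4\pi A_0.
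\]
The same comparison as before gives $\p_A\p_{A'}f(0;0)=-4/(\pi\delta)$.

Under the scaling, $A$, $A'$, and $A''$ are of order $\e^2$, $\e^3$, and $\e^4$. The coefficient of $A^2$ is $O(p_0)=O(\e^3)$, and all other nonlinear terms except $AA'$ are $O(\e^6)$. Hence
\[
\delta A'''=p_0A+p_1A'+p_2A''-\frac4\pi AA'+O(\e^6).
\]
Division by $\frac\pi2\e^5/\sqrt\delta$ gives \eqref{ODE}, and Taylor's formula in $\e$ gives the regularity of $\mathcal R$.
\end{proof}

\subsection{The proof of Theorem~\ref{MT4}}
We denote the independent variable in \eqref{ODE} by $\xi$.

\emph{Proof of} (i). Let $\lambda\coloneqq(\rho,d,\e)$ be small. For $\lambda=0$, equation \eqref{ODE} has the homoclinic solution $B_0=\frac32\sech^2(\xi/2)$, and the origin has the eigenvalues $-1,0,1$. Set
\[
\mathcal I\coloneqq B''-B+B^2,\qquad\mathcal H\coloneqq\tfrac12B'^2-\tfrac12B^2+\tfrac13B^3-\mathcal IB.
\]
Along solutions,
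\[
\mathcal I'=\Phi\coloneqq\rho B+dB''+\mathcal R,\qquad\mathcal H'=-B\Phi.
\]
The plane $\{B'=0\}$ is transversal to the homoclinic orbit at $\xi=0$, and $(\mathcal I,\mathcal H)$ are local coordinates on it there.

The origin has one-dimensional strong stable and strong unstable manifolds, and a two-dimensional centre-unstable manifold $W^{cu}$ containing the latter. All of them depend on $\lambda$ in a ${\rm C}^2$ fashion. For $\lambda=0$, $W^{cu}$ consists of the unstable manifolds of the small constant solutions, on which $\mathcal H=O(\mathcal I^2)$. Hence $W^{cu}$ meets the section in a graph $\mathcal H=h_\lambda(\mathcal I)$ with $h_0(0)=h_0'(0)=0$.

Let $B^s$ and $B^u$ be the solutions on the strong stable and strong unstable manifolds that meet the section at $\xi=0$. Denote their coordinates there by $(\mathcal I^s,\mathcal H^s)$ and $(\mathcal I^u,\mathcal H^u)$. These are $O(|\lambda|)$, and $\mathcal H^u=h_\lambda(\mathcal I^u)$. On the respective half-lines, $B^s$ and $B^u$ differ from $B_0$ by $O(|\lambda|e^{-|\xi|/2})$, together with two derivatives. The continuous function $\mathcal D(\lambda)\coloneqq\mathcal H^s-h_\lambda(\mathcal I^s)$ therefore satisfies
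\begin{align*}
\mathcal D&=\mathcal H^s-\mathcal H^u+O(|\lambda|^2)=\int_0^\infty B^s\Phi\rd\xi+\int_{-\infty}^0B^u\Phi\rd\xi+O(|\lambda|^2)\\
&=\rho\int_\R B_0^2\rd\xi-d\int_\R B_0'^2\rd\xi+O(\e+\rho^2+d^2)=6\rho-\tfrac65d+O(\e+\rho^2+d^2).
\end{align*}

If $\mathcal D=0$, then $B^s$ lies on $W^{cu}$. As $\xi\to-\infty$, it then approaches an orbit on the one-dimensional centre manifold of \eqref{ODE}. For $\rho=0$ that manifold consists of equilibria, and in general the small eigenvalue of the origin is $-\rho(1+o(1))$. In a coordinate $z$, the flow on it is thus $z'=-\rho z\,Y(z,\lambda)$, with $Y$ continuous and $Y(0,0)=1$. For $\rho<0$ the origin is hyperbolic, and it attracts a fixed neighbourhood in the centre manifold as $\xi\to-\infty$. So if $\rho<0$ and $\mathcal D=0$, then $B^s$ decays exponentially at both ends. Moreover, $B^s\to B_0$ uniformly on $\R$ as $\lambda\to0$.

Now let $\hat a$ and $\hat b$ be as in the theorem. For $t\in[1/2,2]$ we set
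\[
\e^2\coloneqq5\delta t\,\hat a/\hat b,\qquad\rho\coloneqq-\sqrt\delta\,\hat a/\e^3,\qquad d\coloneqq-\hat b/(\sqrt\delta\,\e),
\]
in accordance with \eqref{scal}. Then $d=5t\rho$, and
\[
\rho^2\le C\hat b^3/\hat a\le C\eta,\qquad\e/|\rho|\le C\hat a/\hat b^2\le C\eta.
\]
Hence $\mathcal D/(6\rho)=1-t+O(\sqrt\eta)$. By the intermediate value theorem, $\mathcal D$ vanishes at some $t=1+O(\sqrt\eta)$. Proposition~\ref{P:red} now gives (i).

\emph{Proof of} (ii). Let $\rho=0$ and $d\in(0,2)$. For $\e=0$, the strong stable manifold of the origin consists of solutions of the Korteweg--de Vries--Burgers profile equation
\[
B''-dB'-B+B^2=0.
\]
The energy $\frac12B'^2-\frac12B^2+\frac13B^3$ has the derivative $dB'^2\ge0$. The branch of the stable manifold with $B>0$ therefore stays in the bounded region where $B>0$ and the energy is negative. By LaSalle's principle, it converges to $B=1$ as $\xi\to-\infty$.

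For all small $\e$, the points $(B_*,0,0)$ are equilibria of \eqref{ODE}. For $B_*$ near $1$, their nonzero eigenvalues are close to the roots of $\nu^2-d\nu+1$, which are non-real and have positive real part. This line of equilibria is thus normally repelling. There is a neighbourhood of $(1,0,0)$, independent of $\e$, in which every orbit converges exponentially to a nearby equilibrium as $\xi\to-\infty$.

The strong stable manifold of the origin depends continuously on $\e$, so it enters this neighbourhood for small $\e$. It therefore converges to a point $(B_-,0,0)$, with $B_-\to1$ as $\e\to0$. The convergence takes place in the two-dimensional strong unstable manifold of that point. Hence
\[
B-B_-=\re(Ce^{\nu\xi})+o(e^{\xi\re\nu})\qquad\text{as }\xi\to-\infty,
\]
with $C\ne0$ and $\nu\notin\R$. This function changes sign infinitely often, and Proposition~\ref{P:red} completes the proof.\qed

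\end{document}
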